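\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\numberwithin{equation}{thm}
\setlist[enumerate,1]{label={\rm(\thethm.\alph*)}, ref={\thethm.\alph*}, itemsep=.2em, topsep=.2em}

\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dlog}{dlog}

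\title[Smooth varieties without stable limits]{Smooth varieties without stable limits in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J10, 14D22, 14G17; 14J30, 14E30}
\keywords{Stable family, canonical model, moduli, positive characteristic, vector field}

\begin{document}

\begin{abstract}
We construct families of smooth, canonically polarized $n$-folds that have no stable limit, for every $n\geq 3$ and every characteristic $0<p\leq\max\{7,\binom n2+1\}$. With Gorenstein, $F$-pure singularities allowed, we obtain such families for all $n\geq 3$ and all $p>0$. No boundary divisor is used.
\end{abstract}

\maketitle

A projective variety is \emph{stable} if it is semi-log-canonical and its canonical class is ample. In particular, it satisfies Serre's condition $S_2$. A \emph{stable family} over a smooth curve $C$ is a flat, projective morphism $f\colon X\to C$ with stable fibers, such that $K_X$ is $\Q$-Cartier and $f$-ample, and $(X,X_c)$ is semi-log-canonical for every closed point $c\in C$; see \cite{Kol23b}. A family over a punctured curve $C\setminus\{0\}$ \emph{has a stable limit} if, after some non-constant base change of smooth pointed curves $(C',0)\to(C,0)$, it extends to a stable family over a neighborhood of $0$. The existence of stable limits is the valuative criterion of properness for the moduli of stable varieties, and it holds in characteristic 0.

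Koll\'ar proved that the corresponding statement for 3-fold \emph{pairs} fails in every characteristic $p>0$ \cite[Theorem~1]{Kol23a}. His general fibers carry a non-zero boundary, and they are neither klt nor Cohen--Macaulay. We show that properness fails for much better general fibers. Throughout, we work over an algebraically closed field $k$ of characteristic $p>0$.

\begin{thm}\label{main.thm}
Let $n\geq 3$.
\begin{enumerate}
\item\label{main.a} If $p\leq\max\bigl\{7,\binom n2+1\bigr\}$, then there is a family of smooth, projective $n$-folds with ample canonical class that has no stable limit.
\item\label{main.b} For every $p$, there is a family of normal, Gorenstein, $F$-pure, stable $n$-folds that has no stable limit.
\end{enumerate}
\end{thm}

\begin{rem}
Examples with smooth general fibers are given in \cite[Example~3]{Kol23a}, building on \cite{Kov18, Tot19, Ber19}. They start in dimension 5 for $p=2$, and in dimension about $2p$ in general. By \eqref{main.a}, dimension about $\sqrt{2p}$ is enough. In \cite[Remark~2]{Kol23a}, the possibility is raised that nothing goes wrong in the closure of the locus of smooth 3-folds. Part \eqref{main.a} excludes this for $p=2,3,5,7$.

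Posva constructed affine, locally stable families of relative dimension $\max\{p,3\}$ with smooth general fibers and a non-$S_2$ special fiber. He compactified them to families of pairs, with non-zero boundary, whose general fibers have at worst $\mu_p$-quotient singularities \cite[Theorems~2 and~3]{Pos25}. He asks in \cite[Section~1.1]{Pos25} whether there are examples without boundary, and whether one can moreover have $p\gg n$, or a Cohen--Macaulay or $F$-injective generic fiber. By \eqref{main.b}, all of these can be arranged at once.

Dimension 3 is the smallest possible for $p\geq 7$, in the sense that locally stable families of surfaces then have $S_2$ fibers \cite{ABP24}.
\end{rem}

The proof uses several known ideas. As in \cite{Pos25}, the singularities for \eqref{main.a} are quotients by $\alpha_p$. Non-Cohen--Macaulay canonical singularities of dimension about $\sqrt{2p}$ were found by Yasuda \cite{Yas19} among the linear $\Z/p$-quotients. Linear $\alpha_p$-quotients are studied in \cite{PRY26}, and for $p\geq 11$ our local models are of this type. The main new step is to place such a singularity in a projective family with ample canonical class and smooth general fibers. We twist it along a Tango curve, which makes the singular set contractible, and then take a cover that is \'etale along this set. For $p\leq 7$ we use non-linear, Hamiltonian vector fields instead. For \eqref{main.b} we apply the cone construction of \cite[Sections~11--12]{Kol23a}, credited there to M\textsuperscript{c}Kernan, to a degeneration of elliptic surfaces. Unlike those in \cite{Bri20, Kol23a}, it needs no boundary.

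\medskip

Theorem~\ref{main.thm} follows from a more precise statement.

\begin{thm}\label{model.thm}
For every $p$ and every $n\geq 3$, there are a smooth pointed curve $(C,0)$ and a flat, projective morphism $f\colon X\to C$ of relative dimension $n$ such that
\begin{enumerate}
\item\label{model.a} $X$ is normal, and $K_X$ is $\Q$-Cartier and $f$-ample;
\item\label{model.b} for every non-constant morphism of smooth curves $C'\to C$, the base change $X':=X\times_CC'$ is normal and $(X',X'_c)$ is log canonical for every $c\in C'$;
\item\label{model.c} $X_0$ is reduced but not $S_2$;
\item\label{model.d} $X_c$ is normal, Gorenstein, $F$-pure and stable for $c\neq 0$.
\end{enumerate}
If $p\leq\max\bigl\{7,\binom n2+1\bigr\}$, then we can also achieve that
\begin{enumerate}[resume]
\item\label{model.e} $f$ is smooth over $C\setminus\{0\}$, $X_0$ is irreducible and smooth in codimension $1$, and $K_X$ is Cartier.
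\end{enumerate}
If $n\geq 5$ and $p\leq\binom n2$, then we can further achieve that
\begin{enumerate}[resume]
\item\label{model.f} the pairs $(X',X'_c)$ in \eqref{model.b} are purely log terminal.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
Take $f$ as in Theorem~\ref{model.thm} and restrict it to $C\setminus\{0\}$. Suppose that after a base change $C'\to C$ it extends to a stable family $X''\to C'$. Then $X''$ is normal, since its general fibers are normal and its special fiber is reduced. By \eqref{model.a}, \eqref{model.b} and Lemma~\ref{unique.lem}, $X''\cong X\times_CC'$ over a neighborhood of $0$. Thus $X''_0\cong X_0$ is not $S_2$, a contradiction.
\end{proof}

So the limit can fail to exist even when no strictly log canonical singularities are involved.

\begin{cor}
If $n\geq 5$ and $p\leq\binom n2$, then there is a degeneration of smooth, canonically polarized $n$-folds whose relative canonical model is terminal, and whose special fiber is not normal, but has a normalization with canonical singularities.
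\end{cor}

\begin{proof}
Take $X$ satisfying \eqref{model.a}--\eqref{model.f}. Since $K_X$ and $X_0$ are Cartier, $a(E,X,X_0)\geq 0$ for every exceptional divisor $E$. If the center of $E$ lies in $X_0$, this gives $a(E,X)\geq 1$. As $X\setminus X_0$ is smooth, $X$ is terminal. The normalization of $X_0$ is klt by adjunction \cite[Lemma~4.8]{Kol13}. Its canonical class is Cartier, so it is canonical.
\end{proof}

The following is not settled here.

\begin{ques}
Is there an $n$ such that the conclusion of \eqref{main.a} holds for every $p$?
\end{ques}

\begin{rem}
If $f$ satisfies \eqref{model.a}--\eqref{model.c} and its general fibers are smooth, then $X$ is canonical and not $S_3$. A positive answer along these lines would thus need non-Cohen--Macaulay canonical singularities of fixed dimension in all characteristics. We do not know of any.

For $\alpha_p$-quotients of smooth varieties, the order $\sqrt p$ cannot be lowered. Let $Y$ be smooth of dimension $\nu$, and let $\delta$ be a vector field with $\delta^p=0$ whose zero set is non-empty and has codimension at least 2. At a zero, the linear part of $\delta$ is nilpotent, so there are coordinates such that $\delta x_i\in(x_{i+1},\dots,x_\nu)+\fm^2$. The monomial valuation with $v(x_i)=\nu-1+i$ has log discrepancy $\nu(3\nu-1)/2$, and $v(\delta g)\geq v(g)+1$ for every $g$. By Lemma~\ref{quot.lem}, the quotient is not log canonical if $p-1>\nu(3\nu-1)/2$.
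\end{rem}

We need neither resolution of singularities nor inversion of adjunction. All discrepancies are estimated directly, as follows.

\begin{say}[\textbf{Log orders}]\label{logord.say}
Let $K/k$ be a function field of transcendence degree $\nu$. A \emph{divisorial valuation} of $K$ is a valuation $v=b\cdot\ord_E$, where $b>0$ and $E$ is a prime divisor on a normal model of $K$. For $\sigma\in(\Omega^\nu_K)^{\otimes a}$ set
$$
o_v(\sigma):=b\,(\ord_E\sigma+a).
$$
Then $o_v(g\sigma)=v(g)+o_v(\sigma)$. If $\sigma$ generates $\cO_X\bigl(a(K_X+D)\bigr)$ at the center of $v$ on a normal model $X$, then $o_v(\sigma)=ab\,\bigl(a(E,X,D)+1\bigr)$. Writing each $g_i$ as a unit times a power of a uniformizer, we see that
\begin{equation}\label{dlog.eq}
o_v(\dlog g_1\wedge\dots\wedge\dlog g_\nu)\geq 0\quad\text{for all } g_1,\dots,g_\nu\in K^*.
\end{equation}
Equality holds if one of the $g_i$ is a uniformizer, and the others are units that give a separating transcendence basis of the residue field.
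\end{say}

We start with the local models for the smooth examples.

\begin{say}[\textbf{Graded vector fields}]\label{data.say}
Let $B$ be a smooth, projective variety, possibly a point. Let $N,N_1,\dots,N_r$ be line bundles on $B$, where $r\geq 3$. Set
$$
Y:=\Spec_B\Sym(N_1\oplus\dots\oplus N_r),\qquad m:=\dim Y-1,
$$
and identify $B$ with the zero section. We grade $\cO_Y$ by giving $N_j$ a positive integer weight $w_j$.

A \emph{graded vector field} consists of such a $Y$, a function $t\in H^0(Y,\cO_Y)$ that is homogeneous of weight $d>0$, and a section $\delta\in H^0(Y,T_Y\otimes N)$, subject to two conditions.
\begin{enumerate}
\item\label{data.a} Neither $\delta$ nor $dt$ has a zero outside $B$.
\item\label{data.b} $B$ is covered by affine open sets $U$ with trivializations of $N|_U$, in which $\delta$ is a derivation of $\cO(Y_U)$ that is homogeneous of weight 1 and satisfies $\delta^p=0$ and $\delta t=0$. Moreover, its Lie derivative $L_\delta$ kills some generator of $\omega_{Y_U}$.
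\end{enumerate}
We call $m$ the \emph{relative dimension} and
$$
\gamma:=w_1+\dots+w_r-d
$$
the \emph{index}. Since $\delta$ has positive weight, it vanishes along $B$.

Let $\pi\colon Y\to M$ be the quotient, so $\cO_M=\ker\delta\supset\cO_Y^p$. Then $M$ is a normal variety, $\pi$ is a finite homeomorphism, and $\cO_M$ is graded. Set $B':=\pi(B)$. We view $Y$ and $M$ as families over $\A^1$ through $t$. Note that $B'\subset M_0$ has codimension $r-1\geq 2$.
\end{say}

\begin{prop}\label{local.prop}
Notation as in Section~\ref{data.say}. Let $(C,0)\to(\A^1,0)$ be a non-constant morphism from a smooth curve, with $0$ the only point over the origin. Set $M_C:=M\times_{\A^1}C$.
\begin{enumerate}
\item\label{local.a} $M\setminus B'$ is smooth over $\A^1$.
\item\label{local.b} $M_0$ is integral, and it is not $S_2$ at the generic point of $B'$.
\item\label{local.c} $M_C$ is normal and $K_{M_C}$ is Cartier.
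\item\label{local.d} $(M_C,M_0)$ is log canonical if $\gamma\geq p-1$, and purely log terminal if $\gamma\geq p$.
\end{enumerate}
\end{prop}

\begin{proof}
We work over an open set $U$ as in \eqref{data.b}. At a closed point of $Y\setminus B$, choose a function $g$ that vanishes there and such that $\delta g$ is a unit. Then $\delta^{p-1}(g^{p-1})\equiv(p-1)!\,(\delta g)^{p-1}$ modulo $g$, so $\delta^{p-1}(g^{p-1})$ is a unit killed by $\delta$. Hence
$$
y:=\delta^{p-2}(g^{p-1})/\delta^{p-1}(g^{p-1})
$$
satisfies $\delta y=1$, and locally $\cO_Y=\bigoplus_{i<p}\cO_M\,y^i$. So $\pi$ is flat outside $B$. The fibers of $Y\setminus B\to\A^1$ are smooth, and regularity descends along faithfully flat maps. This gives \eqref{local.a}.

The hypersurface $Y_0$ is smooth in codimension 1, hence normal. It is connected, since the closure of each $\mathbb G_m$-orbit meets $B$. So $M_0$ is irreducible. It is a generically reduced Cartier divisor on a normal variety, hence reduced. By the previous paragraph, the sequence
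$$
0\longrightarrow\cO_M\longrightarrow\ker(\delta^2)\stackrel{\delta}{\longrightarrow}\cO_M\longrightarrow 0
$$
is exact on $M\setminus B'$. Restrict it to the punctured spectrum of the local ring of $M$ at the generic point $\zeta$ of $B'$. The section $1$ does not lift: a lift would extend to the local ring of $Y$, but $\delta$ vanishes along $B$. Thus $H^2_\zeta(\cO_{M,\zeta})\neq 0$. So $\cO_{M_0,\zeta}$ has depth at most 1 and dimension $r-1\geq 2$, proving \eqref{local.b}.

Next, $Y_C\subset Y\times C$ is a hypersurface that is smooth over $C$ outside $B$, so it is normal. The derivation $\delta$ extends $\cO_C$-linearly to $Y_C$, and has no zeros outside $B$. Kernels commute with flat base change, so $M_C$ is the quotient of $Y_C$ by $\delta$. In particular, it is normal. Let $\omega$ be a generator of $\omega_{Y_U}$ killed by $L_\delta$, and let $u$ be a local parameter at $0\in C$. Then
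$$
\sigma_Y:=(\omega/dt)\wedge du
$$
generates $\omega_{Y_C}$ near the special fiber and is killed by $L_\delta$. By Lemma~\ref{quot.lem}, $\sigma_Y=\Phi(\sigma)$, where $\sigma$ is a top form on $M_C$ with neither zeros nor poles there. This proves \eqref{local.c}.

For \eqref{local.d}, it is enough to consider divisorial valuations $v$ of $k(Y_C)$ whose center lies in $B$. We may assume that the center meets $U$, that $U$ has \'etale coordinates, and that each $N_j|_U$ has a generator $x_j$. Set
$$
\rho:=\min_j v(x_j)/w_j>0.
$$
Then $v(g)\geq\rho\cdot\wt g$ for every homogeneous $g\in\cO(Y_U)$. Suppose that some homogeneous functions $g_i$ have no common zero outside $B$. Then
\begin{equation}\label{sharp.eq}
v(g_i)=\rho\cdot\wt g_i\quad\text{for at least one } i.
\end{equation}
Indeed, take $j$ with $v(x_j)=\rho w_j$, and write a power of $x_j$ as a homogeneous combination of the $g_i$.

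Let $y_0,\dots,y_m$ be the coordinates of $U$, which have weight 0, together with the $x_j$. By \eqref{data.a}, we can apply \eqref{sharp.eq} to the $\partial t/\partial y_i$. We get an $i$ such that $v(\partial t/\partial y_i)=\rho\,(d-\wt y_i)$. Up to a unit,
$$
\frac{\sigma_Y}{u}=\frac{\prod_{j\neq i}y_j}{\partial t/\partial y_i}\cdot\Bigl(\bigwedge_{j\neq i}\dlog y_j\Bigr)\wedge\dlog u.
$$
Thus $o_v(\sigma_Y/u)\geq\gamma\rho$ by \eqref{dlog.eq}. We can also apply \eqref{sharp.eq} to the $\delta y_i$. This gives an $i$ such that $v(\delta y_i)=\rho\,(\wt y_i+1)$, and so $v(\delta y_i/y_i)\leq\rho$. Now \eqref{quot.a} shows that
$$
o_v(\sigma/u)\geq(\gamma-p+1)\,\rho.
$$
Since $\sigma/u$ generates $\omega_{M_C}(M_0)$, this proves \eqref{local.d}.
\end{proof}

We need graded vector fields whose index is large compared with their dimension. The first one is the differential equation $x^{(m)}=t$, with $x$ taking values in a Tango curve \cite{Tan72}. The curve is the one in \cite[Example~1.3]{Muk13}.

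\begin{exmp}[Jets on a Tango curve]\label{tango.exmp}
Assume that $3\leq m\leq p-1$, and set $q:=mp$. Let $B$ be the projective plane curve with affine equation
$$
y^q-y=x^{q-1}.
$$
The affine part $U_1$ is smooth, with \'etale coordinate $x$. There is one point $\infty$ at infinity. With $a=y/x$ and $b=1/x$, the equation becomes $b(1+ab^{q-2})=a^q$. So $B$ is smooth at $\infty$, the function $a$ is a local parameter, and $b$ has order $q$. We have $x=a^{-q}+a^{1-q}b^{q-2}$, and the second term has order $q(q-3)+1$. Therefore
\begin{equation}\label{tango.eq}
x=a^{-q}+\lambda^mz,\quad\text{where }\lambda:=a^{p(q-3)}
\end{equation}
and $z$ is a local parameter at $\infty$. Choose an affine neighborhood $U_2$ of $\infty$ on which $z$ is an \'etale coordinate, and $\lambda$ is regular and vanishes only at $\infty$.

Let $Y$ be obtained by gluing $U_1\times\A^m$, with fiber coordinates $x_1,\dots,x_m$, to $U_2\times\A^m$, with fiber coordinates $z_j=x_j/\lambda^{m-j}$. Thus $N_j=N^{m-j}$, where $N:=\cO_B\bigl(p(q-3)\infty\bigr)$ is ample. Set $x_0:=x$, $z_0:=z$ and
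$$
w_j:=j,\qquad t:=x_m=z_m,\qquad\delta:=\sum_{j=0}^{m-1}x_{j+1}\frac{\partial}{\partial x_j}.
$$
Since $a^{-q}$ and $\lambda$ are $p$th powers, \eqref{tango.eq} gives $\lambda\delta=\sum_{j=0}^{m-1}z_{j+1}\,\partial/\partial z_j$. So $\delta$ is a section of $T_Y\otimes N$ that has the same shape in both charts. The derivation $\delta^p$ kills $x_0,\dots,x_m$ because $p>m$, so it is zero. Also, $L_\delta$ kills $dx_0\wedge\dots\wedge dx_m$, and \eqref{data.a} is clear. We have obtained a graded vector field of relative dimension $m$ and index
$$
\gamma=(1+\dots+m)-m=\tbinom m2.
$$
\end{exmp}

\begin{exmp}[Hamiltonian vector fields]\label{ham.exmp}
Here $B$ is a point. For $p=2,3,5$, consider the following polynomial $h$ of weight $p+1$, and the vector field $\theta:=h_y\partial_x-h_x\partial_y$ of weight 1.
$$
\begin{array}{c|c|c|c}
p & h & (\wt x,\wt y) & \theta\\ \hline
2 & x^3+y^3 & (1,1) & y^2\partial_x+x^2\partial_y\\
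3 & y^2-x^4 & (1,2) & 2y\partial_x+x^3\partial_y\\
5 & y^2-x^3 & (2,3) & 2y\partial_x+3x^2\partial_y
\end{array}
$$
In each case $\theta^p=0$. This is immediate for $p=2,3$. For $p=5$, applying $\theta$ repeatedly to $x$ gives
$$
2y,\quad 6x^2,\quad 24xy,\quad 48y^2+72x^3,\quad 720x^2y=0.
$$
For $l\geq 2$, set $Y:=(\A^2)^l$, $t:=\sum_ih(x_i,y_i)$ and $\delta:=\sum_i\theta_i$. The $\theta_i$ commute, so $\delta^p=0$. The field $\delta$ kills $t$ and the standard volume form, and both $\delta$ and $dt$ vanish only at the origin. The relative dimension is $2l-1$ and the index is $lp-(p+1)$. Thus we get $(m,\gamma)=(3,p-1)$ for $l=2$, and $(m,\gamma)=(5,2p-1)$ for $l=3$.

For $p=7$, let $Y:=\A^4$ with coordinates $x_0,x_1,x_2,x_3$ of weights $2,3,4,5$. Set
\begin{align*}
\delta&:=x_1\partial_{x_0}+x_2\partial_{x_1}+x_3\partial_{x_2}+(2x_0x_2+x_1^2+x_0^3)\,\partial_{x_3},\\
t&:=4x_1x_3-2x_2^2-4x_0x_1^2-x_0^4.
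\end{align*}
(Up to scaling, this is the stationary fifth order KdV equation, integrated once and reduced modulo 7.) Again $\delta$ has weight 1, it kills $t$ and the standard volume form, and both $\delta$ and $dt$ vanish only at the origin. Over $\Z$ we compute that
\begin{align*}
\delta^5x_0&=2x_0x_3+4x_1x_2+3x_0^2x_1,\\
\delta^6x_0&=6x_1x_3+4x_2^2+7x_0^2x_2+8x_0x_1^2+2x_0^4,\\
\delta^7x_0&=7\,\bigl(2x_2x_3+6x_0x_1x_2+2x_1^3+x_0^2x_3+2x_0^3x_1\bigr).
\end{align*}
Since $x_j=\delta^jx_0$, we conclude that $\delta^7=0$ in characteristic 7. Here $m=3$ and $\gamma=14-8=p-1$.
\end{exmp}

Next we pass from $M$ to a projective family. The index leaves no room for a branch divisor that meets $B'$, so we use a cover that is \'etale along all of $B'$. As in \cite{KV04}, it is a complete intersection in a larger space, in which the unwanted points have high codimension.

\begin{prop}\label{global.prop}
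Notation as in Section~\ref{data.say}. Assume that
\begin{enumerate}
\item\label{global.a} the $N_j$ are ample, except possibly for one that is trivial and generated by $t$;
\item\label{global.b} $\Lambda:=K_B+N_1+\dots+N_r+(p-1)N$ is ample.
\end{enumerate}
Then there are an open set $0\in C\subset\A^1$ and a flat, projective morphism $f\colon X\to C$ with integral fibers of dimension $m$, such that $K_X$ is Cartier and $f$-ample. Moreover, $X$ is the union of two open sets. The first is smooth over $C$. The second has an \'etale $\A^1$-morphism to $M$ whose image contains $B'$.
\end{prop}

Both assumptions hold in Example~\ref{tango.exmp}, and they are vacuous if $B$ is a point.

\begin{proof}
By \eqref{global.a}, the sections of high powers of the $N_j$ define a proper morphism from $Y$ to an affine space, whose fibers through the points of $Y_0\setminus B$ are finite. Their $p$th powers are functions on $M$, with common zero set $B'$. By Stein factorization and Zariski's main theorem, the graded ring $R:=H^0(M,\cO_M)$ is finitely generated, and $M\to\Spec R$ is an open embedding on a neighborhood of $M_0\setminus B'$. Note that $R_0=k$.

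Write $M=\Spec_{B'}\cR$, where $\cR$ is a graded algebra with $\cR_0=\cO_{B'}$. Take new variables $s_0,\dots,s_m$ of weight 1, and consider the morphism of projective varieties
$$
P:=\Proj_{B'}\cR[s_0,\dots,s_m]\longrightarrow\bar P:=\Proj R[s_0,\dots,s_m].
$$
On each chart $(s_i\neq 0)$, it is the map $M\times\A^m\to\Spec R\times\A^m$. Let $P^\circ\subset P$ be the union of these charts, and set $P_0:=(t=0)\subset P$. Then $P_0$ is irreducible of dimension $2m$, and it is the union of three pieces:
\begin{itemize}
\item $P_0\setminus P^\circ$, which has dimension $m-1$;
\item $B'\times\PP^m$, which maps to $\PP^m\subset\bar P$ by the projection;
\item the rest, which is smooth by \eqref{local.a}, and embeds into $\bar P$.
\end{itemize}
Choose a large and divisible $e$, so that the forms of weight $e$ embed $\bar P$. Let $F_1,\dots,F_m\in R[s_0,\dots,s_m]$ be general forms of weight $e$. With $\tau$ the coordinate on $\A^1$, set
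$$
X:=\bigl(F_1=\dots=F_m=t-\tau s_0^d=0\bigr)\subset P\times\A^1.
$$
By Bertini's theorems, $X_0$ is irreducible, misses the first piece, and is a transversal intersection along the third. So $X\to\A^1$ is smooth of relative dimension $m$ at the points of $X_0$ in the third piece.

On the second piece, the $F_i$ restrict to general forms of degree $e$ on $\PP^m$. These meet transversally in finitely many points $a$, all with $s_0\neq 0$. On the chart $s_0=1$, we have $\tau=t$ and
$$
X=(F_1=\dots=F_m=0)\subset M\times\A^m.
$$
The matrix $(\partial F_i/\partial s_j)_{1\leq i,j\leq m}$ is invertible along each $B'\times\{a\}$. Thus the projection $X\to M$ is \'etale there.

Since $X\to\A^1$ is proper, we can replace $\A^1$ by a neighborhood $C$ of $0$ such that $X\subset P^\circ\times C$, and $X$ is covered by two open sets as claimed. By Proposition~\ref{local.prop}, $X$ is normal and flat over $C$, $K_X$ is Cartier, $X_0$ is integral, and the other fibers are smooth. They are connected because $H^0(X_0,\cO_{X_0})=k$.

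It remains to prove ampleness. Let $H$ be the hyperplane class of $\PP^m$. Applying the construction of $P^\circ$ to $Y$ instead of $M$, we get the vector bundle
$$
Q^\circ:=\Spec_{B\times\PP^m}\Sym\Bigl(\bigoplus\nolimits_jN_j\boxtimes\cO(-w_j)\Bigr).
$$
Then $P^\circ$ is the quotient of $Q^\circ$ by $\delta$, which is now a section of $T_{Q^\circ}(N+H)$. By \eqref{quot.b} and \eqref{quot.c}, the pull-back of $K_{P^\circ}$ to $Q^\circ$ is $K_{Q^\circ}+(p-1)(N+H)$. Let $\tilde X\subset Q^\circ\times C$ be the preimage of $X$. By adjunction, the pull-back of $K_X$ to $\tilde X$ is the pull-back of the class
$$
\Lambda+\bigl(me+d+p-2-m-\textstyle\sum_jw_j\bigr)H
$$
on $B\times\PP^m$. This is ample for $e\gg 1$ by \eqref{global.b}. The morphism $\tilde X\to B\times\PP^m\times C$ is affine and proper, hence finite. As $\tilde X\to X$ is finite and surjective, $K_X$ is $f$-ample.
\end{proof}

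\begin{say}[\textbf{Proof of Theorem~\ref{model.thm}: the smooth cases}]
Assume that $p\leq\max\{7,\binom n2+1\}$. There is a graded vector field of relative dimension $m\leq n$ and index $\gamma\geq p-1$. For $p\leq 7$, use Example~\ref{ham.exmp} with $m=3$. For $p\geq 11$, use Example~\ref{tango.exmp} with $m=\min\{n,p-1\}$.

If $n\geq 5$ and $p\leq\binom n2$, then we can arrange that $\gamma\geq p$. For $p=2,3$, use Example~\ref{ham.exmp} with $m=5$. For $p\geq 5$, use Example~\ref{tango.exmp} with $m=\min\{n,p-1\}$, and note that $\binom{p-1}2\geq p$.

Let $X\to C$ be given by Proposition~\ref{global.prop}, and let $V$ be a product of $n-m$ smooth, projective curves of genus 2. At each point, $X\times V$ is either smooth over $C$ or \'etale over $M\times V$. The latter is the quotient attached to the pull-back of our graded vector field to $B\times V$, which has the same index. Normality, depth and discrepancies are unchanged by \'etale morphisms. So Proposition~\ref{local.prop} shows that $X\times V\to C$ satisfies \eqref{model.a}--\eqref{model.e}, and also \eqref{model.f} if $\gamma\geq p$. \qed
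\end{say}

Now let $p$ be arbitrary, and set $G:=\Z/p$. Fix $\ell\in\{2,3\}$ different from $p$. We use the well-known fact that a free $G$-action on a curve can become trivial on a component of a degeneration. From this we build first surfaces, and then 3-folds. We shrink the affine base curve around $0$ whenever needed.

\begin{say}[\textbf{A family of curves}]\label{curves.say}
Let $A\to C$ be a family of elliptic curves whose generic fiber is ordinary and whose fiber $A_0$ is supersingular. After a base change, it has a section of order $p$. Since $A_0(k)$ has no $p$-torsion, translation by this section is a $G$-action that is trivial on $A_0$. We may assume that it is free over $C\setminus\{0\}$.

Set $K:=k(C)$. After a further base change, choose a cyclic cover of $A_K/G$ of degree $\ell$, branched at $\ell$ rational points. Its pull-back $\Gamma_K\to A_K$ is a $G$-equivariant morphism of degree $\ell$, and $\Gamma_K$ is smooth and geometrically connected, of genus at least 2. By \cite{DM69}, we may assume that the minimal regular model $\Gamma\to C$ has reduced, nodal fibers and is smooth over $C\setminus\{0\}$. The $G$-action extends to $\Gamma$. The map $\Gamma\dashrightarrow A$ is a morphism, since the fibers of $A$ contain no rational curves. In particular, $G$ acts freely on $\Gamma\setminus\Gamma_0$.

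The degrees over $A_0$ of the irreducible components of $\Gamma_0$ add up to $\ell$. Since $G$ acts trivially on $A_0$, an orbit of $p$ components contributes a multiple of $p$. So does an invariant component on which the action is non-trivial. As $p\nmid\ell$, there is a component $\Theta\subset\Gamma_0$ that dominates $A_0$ and on which $G$ acts trivially.
\end{say}

\begin{say}[\textbf{A family of elliptic surfaces}]\label{surf.say}
Let $E$ be an ordinary elliptic curve over $k$, with $G$ acting through translation by a point of order $p$. Let $\Gamma^{\rm c}$ be the stable model of $\Gamma$. Consider
$$
\varphi\colon S:=(E\times\Gamma)/G\longrightarrow W:=\Gamma^{\rm c}/G.
$$
Then $\varphi_*\cO_S=\cO_W$. Over $C\setminus\{0\}$, $W$ is a smooth family of curves, and $\varphi$ is an \'etale locally trivial $E$-bundle. The map $E\times\Gamma\to S$ is \'etale. So $S$ is smooth, $S_0$ is a reduced normal crossing divisor, and $K_S\sim_\Q\varphi^*H_W$ for a $\Q$-Cartier divisor $H_W$ that is ample over $C$.

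The curve $\Theta$ is not rational, so it is not contracted in $\Gamma^{\rm c}$. Let $\eta\in W$ be the image of its generic point. A local parameter $u$ at $0\in C$ is a uniformizer along $\Theta$, hence also at $\eta$. Since $\Theta$ is the only component over $\eta$, we get
\begin{equation}\label{insep.eq}
[k(\Theta):k(\eta)]=p\quad\text{and}\quad S_\eta\cong(E/G)\times\Spec k(\Theta).
\end{equation}
\end{say}

\begin{say}[\textbf{Proof of Theorem~\ref{model.thm}: arbitrary $p$}]
Let $L$ be a very ample line bundle on $S$. The $\PP^1$-bundle $P:=\PP_S(\cO_S\oplus L)$ has two disjoint sections $Z$ and $Z_\infty$, with normal bundles $L^{-1}$ and $L$. Let $P\to\bar P$ be the morphism to the relative projective cone over $S\to C$. It contracts $Z$ to the vertex section and is an isomorphism elsewhere. Let $P\to P^{\rm c}$ be the Stein factorization of $P\to W\times_C\bar P$. It is an isomorphism outside $Z$, and
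\begin{equation}\label{cone.eq}
P^{\rm c}\setminus Z_\infty=\Spec_W\bigoplus\nolimits_{j\geq 0}\varphi_*L^j.
\end{equation}

Let $D\in|2\ell Z_\infty|$ be the pull-back of a general hypersurface section of $\bar P$ of degree $2\ell$. We may assume that $D$ is disjoint from $Z$, and transversal to all the strata of the fibers of $P\to C$. Let
$$
T\longrightarrow P\quad\text{and}\quad X\longrightarrow P^{\rm c}
$$
be the cyclic covers of degree $\ell$ determined by $D$ and $\cO(2Z_\infty)$. They are \'etale over $Z$ and over its image $W$, respectively. So $T$ is smooth and $X$ is normal. The induced birational morphism $h\colon T\to X$ contracts the preimage $Z_T$ of $Z$. Omitting pull-backs,
$$
K_T+Z_T\sim K_S+(2\ell-3)Z_\infty\sim_\Q H_W+(2\ell-3)Z_\infty.
$$
The right-hand side comes from a $\Q$-Cartier divisor on $X$ that is ample over $C$. Hence \eqref{model.a} holds, and $K_T+Z_T=h^*K_X$.

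Over $C\setminus\{0\}$, the sheaves $\varphi_*L^j$ are locally free and commute with base change. So, for $c\neq 0$, the fiber of \eqref{cone.eq} over $c$ is flat over the smooth curve $W_c$. Its fibers over $W_c$ are the spectra of section rings of ample line bundles on $E$. These are normal and Gorenstein, and they are $F$-pure because $E$ is ordinary. A Gorenstein local ring is $F$-pure if its quotient by a non-zerodivisor in the maximal ideal is \cite[Theorem~3.4]{Fed83}. Thus $X_c$ is normal, Gorenstein and $F$-pure along the preimage of $W_c$, and it is smooth elsewhere. It is log canonical, since $(T_c,(Z_T)_c)\to X_c$ is a crepant log resolution. This proves \eqref{model.d}.

The Cartier divisor $X_0$ is generically reduced and $X$ is normal, so $X_0$ is reduced. Localize the special fiber of \eqref{cone.eq} over $\eta$. We get the spectrum of a graded ring of dimension 2, whose degree 0 part is $k(\eta)$. The complement of the vertex is a $\mathbb G_m$-bundle over $S_\eta$. By \eqref{insep.eq}, it carries regular functions of degree 0 that are not in $k(\eta)$. These do not extend across the vertex, so $P^{\rm c}_0$ is not $S_2$ at $\eta$. Since $X\to P^{\rm c}$ is \'etale over $\eta$, we obtain \eqref{model.c}.

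Let $C'\to C$ be a base change. Then $X'$ is normal, since its fibers are reduced and its general fibers are normal. The same holds for $T'$, and $K_{T'}+Z_{T'}$ is the pull-back of $K_{X'}$. \'Etale locally, $T\to C$ is either smooth or given by $u=x_1x_2$, and $Z_T$ is either empty or defined by a further coordinate. So $\omega_{T/C}(Z_T)$ is \'etale locally generated by a form $\dlog g_1\wedge\dlog g_2\wedge\dlog g_3$. If $u'$ is a local parameter at $c\in C'$, then the wedge of this form with $\dlog u'$ generates $\omega_{T'}(Z_{T'}+T'_c)$. By \eqref{dlog.eq}, the pair $(T',Z_{T'}+T'_c)$ is log canonical. Hence so is $(X',X'_c)$, proving \eqref{model.b}.

This settles $n=3$. For $n>3$, the same arguments apply to $T\times V\to X\times V$, where $V$ is a product of $n-3$ smooth, projective curves of genus 2. \qed
\end{say}

It remains to prove two lemmas. The first is a version of the canonical bundle formula of Rudakov and Shafarevich \cite{RS76}; for its use in computing discrepancies, see \cite[Theorem~4.2.5]{Pos23}. We include a proof of the form that we used.

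\begin{lem}\label{quot.lem}
Let $K/k$ be a function field of transcendence degree $\nu$, and let $\delta\neq 0$ be a derivation with $\delta^p=0$ and kernel $K'$. There is a $K'$-linear isomorphism
$$
\Phi\colon\Omega^\nu_{K'}\longrightarrow\{\omega\in\Omega^\nu_K:L_\delta\omega=0\}
$$
with the following properties.
\begin{enumerate}
\item\label{quot.a} Let $v$ be a divisorial valuation of $K$, and denote its restriction to $K'$ also by $v$. Then
$$
o_v(\sigma)=o_v(\Phi\sigma)-(p-1)\min_{g\in K^*}v(\delta g/g).
$$
\item\label{quot.b} Let $E$ be a prime divisor on a normal model of $K$, along which $\delta$ has neither a zero nor a pole. Then $\Phi\sigma$ has order $0$ along $E$ if and only if $\sigma$ has order $0$ along the image of $E$.
\item\label{quot.c} If $\lambda\in K'^*$, then replacing $\delta$ by $\lambda\delta$ multiplies $\Phi$ by $\lambda^{p-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
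Take $g$ with $\delta g\neq 0$ and $\delta^2g=0$. Then $y:=g/\delta g$ satisfies $\delta y=1$, and $K=\bigoplus_{i<p}K'y^i$. Since $y^p$ is not a $p$th power in $K'$, the form $d(y^p)\in\Omega_{K'}$ is non-zero, and
$$
\Omega_K=\bigl((K\otimes_{K'}\Omega_{K'})/K\,d(y^p)\bigr)\oplus K\,dy.
$$
So the rule $\Phi\bigl(d(y^p)\wedge\beta\bigr):=dy\wedge\beta$, for $\beta\in\Omega^{\nu-1}_{K'}$, defines an injection. Its image is as claimed, because $L_\delta(g\,dy\wedge\beta)=\delta g\cdot dy\wedge\beta$.

Let $g\in K\setminus K'$, and write $g=Q(y)$ for a polynomial $Q$ over $K'$. Then $\delta g=Q'(y)$. We have $d(g^p)=Q'(y)^p\,d(y^p)$ in $\Omega_{K'}$, and $dg\wedge\beta=Q'(y)\,dy\wedge\beta$ in $\Omega^\nu_K$. Therefore
\begin{equation}\label{phi.eq}
\Phi\bigl(\dlog(g^p)\wedge\beta\bigr)=(\delta g/g)^{p-1}\dlog g\wedge\beta.
\end{equation}
This proves \eqref{quot.c}.

The extension of the valuation rings of $v$ in $K'$ and in $K$ is finite of degree $p$, so there are two cases.
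\begin{itemize}
\item The ramification index is $p$. Let $g\in K$ be a uniformizer, and let $a_2,\dots,a_\nu\in K'$ be units that give a separating transcendence basis of the common residue field.
\item The residue extension $\kappa/\kappa'$ has degree $p$. Let $g\in K$ be a unit whose residue generates it, and let $a_2\in K'$ be a uniformizer. Choose units $a_3,\dots,a_\nu\in K'$ such that $g^p,a_3,\dots,a_\nu$ give a separating transcendence basis of $\kappa'$. Then $g,a_3,\dots,a_\nu$ give one of $\kappa$.
\end{itemize}
Set $\beta:=\dlog a_2\wedge\dots\wedge\dlog a_\nu$. In both cases, $o_v$ vanishes on $\dlog(g^p)\wedge\beta\in\Omega^\nu_{K'}$ and on $\dlog g\wedge\beta\in\Omega^\nu_K$. So \eqref{phi.eq} gives
$$
o_v(\Phi\sigma)=o_v(\sigma)+(p-1)\,v(\delta g/g)
$$
for every $\sigma$. For $c_0,\dots,c_{p-1}\in K'$, we have
$$
v\Bigl(\sum c_ig^i\Bigr)=\min_iv(c_ig^i)\quad\text{and}\quad\delta\Bigl(\sum c_ig^i\Bigr)=\frac{\delta g}{g}\sum i\,c_ig^i.
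$$
Thus the minimum in \eqref{quot.a} is attained at $g$, which proves \eqref{quot.a}.

For \eqref{quot.b}, take $v=\ord_E$. Since $g$ generates the extension of valuation rings, $\delta g$ is a unit. In the first case, \eqref{quot.a} becomes $p(\ord\sigma+1)=\ord\Phi\sigma+p$. In the second case, it becomes $\ord\sigma=\ord\Phi\sigma$.
\end{proof}

The second lemma is the standard uniqueness of canonical models; compare \cite[Theorem~11.40]{Kol23b}.

\begin{lem}\label{unique.lem}
For $i=1,2$, let $X^i\to C$ be a flat, projective morphism to a smooth curve. Assume that $X^i$ is normal, $K_{X^i}$ is $\Q$-Cartier and ample over $C$, and $(X^i,X^i_0)$ is log canonical. Then every isomorphism of the two families over $C\setminus\{0\}$ extends over $C$.
\end{lem}

\begin{proof}
We may assume that $C$ is affine. For sufficiently divisible $a$, let $\sigma$ be a section of $\cO(aK_{X^i})$ over $C\setminus\{0\}$. It extends to a section of $\cO\bigl(a(K_{X^i}+X^i_0)\bigr)$ if and only if $o_v(\sigma)\geq 0$ for every divisorial valuation $v$ centered over $0$. Indeed, the condition is necessary since the pair is log canonical, and it is sufficient since the components of $X^i_0$ are among these valuations. The condition does not depend on $i$. So the section rings of $a(K_{X^i}+X^i_0)$ agree, and hence so do their $\Proj$'s.
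\end{proof}

\begin{thebibliography}{Kol23b}

\bibitem[ABP24]{ABP24} E.~Arvidsson, F.~Bernasconi and Zs.~Patakfalvi, \emph{On the properness of the moduli space of stable surfaces over $\Z[1/30]$}, Moduli \textbf{1} (2024), e3.

\bibitem[Ber19]{Ber19} F.~Bernasconi, \emph{Non-normal purely log terminal centres in characteristic $p\geq 3$}, Eur. J. Math. \textbf{5} (2019), 1242--1251.

\bibitem[Bri20]{Bri20} I.~Brivio, \emph{Invariance of plurigenera fails in positive and mixed characteristic}, arXiv:2011.10226.

\bibitem[DM69]{DM69} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{36} (1969), 75--109.

\bibitem[Fed83]{Fed83} R.~Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math., vol.~200, Cambridge Univ. Press, 2013.

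\bibitem[Kol23a]{Kol23a} J.~Koll\'ar, \emph{Families of stable 3-folds in positive characteristic}, \'Epijournal G\'eom. Alg\'ebrique \textbf{7} (2023), Article~6.

\bibitem[Kol23b]{Kol23b} J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge Tracts in Math., vol.~231, Cambridge Univ. Press, 2023.

\bibitem[Kov18]{Kov18} S.~Kov\'acs, \emph{Non-Cohen--Macaulay canonical singularities}, in: Local and global methods in algebraic geometry, Contemp. Math., vol.~712, Amer. Math. Soc., 2018, 251--259.

\bibitem[KV04]{KV04} A.~Kresch and A.~Vistoli, \emph{On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. \textbf{36} (2004), 188--192.

\bibitem[Muk13]{Muk13} S.~Mukai, \emph{Counterexamples to Kodaira's vanishing and Yau's inequality in positive characteristics}, Kyoto J. Math. \textbf{53} (2013), 515--532.

\bibitem[Pos23]{Pos23} Q.~Posva, \emph{On the singularities of quotients by 1-foliations}, preprint, 2023.

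\bibitem[Pos25]{Pos25} Q.~Posva, \emph{Pathological MMP singularities as $\alpha_p$-quotients}, arXiv:2501.01179.

\bibitem[PRY26]{PRY26} Q.~Posva, L.~R\"osler and T.~Yasuda, \emph{On linear $\alpha_p$-quotients}, arXiv:2603.07152.

\bibitem[RS76]{RS76} A.~N.~Rudakov and I.~R.~Shafarevich, \emph{Inseparable morphisms of algebraic surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{40} (1976), 1269--1307.

\bibitem[Tan72]{Tan72} H.~Tango, \emph{On the behavior of extensions of vector bundles under the Frobenius map}, Nagoya Math. J. \textbf{48} (1972), 73--89.

\bibitem[Tot19]{Tot19} B.~Totaro, \emph{The failure of Kodaira vanishing for Fano varieties, and terminal singularities that are not Cohen--Macaulay}, J. Algebraic Geom. \textbf{28} (2019), 751--771.

\bibitem[Yas19]{Yas19} T.~Yasuda, \emph{Discrepancies of $p$-cyclic quotient varieties}, J. Math. Sci. Univ. Tokyo \textbf{26} (2019), 1--14.

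\end{thebibliography}

\end{document}
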